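\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bX}{\mathbb{X}}
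\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\rel}{\rightsquigarrow}

\begin{document}
\title[Finite group actions on weighted projective curves]{Equivariant relations between weighted projective curves for arbitrary finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted projective curve, group action, equivariantization, Kummer cover, hereditary order}

\begin{abstract}
We study arbitrary actions of finite groups on the category of coherent sheaves over a weighted projective curve, in any genus and any characteristic. We decide exactly when the equivariant category, or a block of it, is hereditary. It then comes from a quotient of a Kummer cover of the given curve, and we compute the function field, the weights and the genus. A converse describes all the curves that arise.

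Consequently the trichotomy of Dong, Ruan and Zhang for degree-shift actions holds for every finite group action. In characteristic zero we list all equivariant relations of domestic, tubular and elliptic type. We also treat actions on derived categories, and show that a general complex curve of genus at least three does not arise from a weighted projective line.
\end{abstract}

\maketitle

\section{Introduction}

The weighted projective lines of Geigle and Lenzing \cite{GL} are the genus zero members of the class of weighted projective curves \cite{L2,RV}. Different members of this class are linked by finite group actions: the equivariant sheaves on one curve often form the category of sheaves on another. The standard example connects the tubular weighted projective lines with elliptic curves. In this paper we find all links of this kind.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$ and all functors are $k$-linear. For $p=0$ the condition ``prime to $p$'' is void. A \emph{weighted projective curve} $\X=(\bX,w)$ is a smooth connected projective curve $\bX$ with a function $w\colon\bX\to\Z_{\geq1}$ that exceeds $1$ at a finite number $t$ of \emph{weighted points}. Write $K=k(\bX)$ and
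\[
\chi_\X=2-2g_\bX-\sum_x\Big(1-\frac1{w(x)}\Big),\qquad
\Div\X=\bigoplus_x\tfrac1{w(x)}\Z\cdot x .
\]
Put $\Pic\X=\Div\X/\dv K^*$; for a weighted projective line this is the string group. The curves with $\chi_\X>0$ are the \emph{domestic} lines, those with $\chi_\X=0$ are the \emph{tubular} lines and the elliptic curves, and the others are called \emph{wild}. The isomorphism classes of autoequivalences form the group $\Aut(\coh\X)=\Pic\X\rtimes\Aut\X$, whose two factors consist of the \emph{degree shifts} and the \emph{geometric automorphisms}.

Earlier work has mostly treated the two factors separately. Geometric actions give orbifold quotients; see Lenzing \cite{L1}. Degree-shift actions on tubular lines are studied in \cite{CC,CCR,CCZ}, and those relating two weighted projective lines in \cite{CLRZ}. The closest result is due to Dong, Ruan and Zhang \cite[Theorem 1.1 and Proposition 1.2]{DRZ}. For $p=0$ and the standard action of a finite group of degree shifts on a weighted projective line, they prove that the equivariant category comes from a curve whose Euler characteristic has the same sign. They compute its genus and weights and tabulate the domestic and tubular cases. For strict actions of other finite subgroups of $\Aut(\coh\X)$ they obtain the existence of a curve axiomatically \cite[Theorem 3.2]{DRZ}, without identifying it. In genus one, Beckmann and Oberdieck \cite{BO} show that symplectic actions on the derived category of a complex elliptic curve lead again to elliptic curves.

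We allow every curve, every finite group $G$ and every action, strict or not, and $p$ may divide $|G|$. Call an action \emph{faithful} if $G\to\Aut(\coh\X)$ is injective. For a faithful action set
\[
N=G\cap\Pic\X,\qquad \Gamma=G/N\subseteq\Aut\X .
\]
Each $n\in N$ acts by tensoring with a line bundle $L_n$. The action provides isomorphisms $L_m\otimes L_n\to L_{m+n}$ and $L_n\otimes L_m\to L_{m+n}$. Their ratio $b(m,n)\in k^*$ is an alternating bicharacter of $N$, the \emph{commutator pairing}.

Two constructions enter the answer. First, a finite group $S\subseteq\Aut\X$ is \emph{tame} if all point stabilizers $S_x$ have order prime to $p$. The \emph{quotient} $\X/S$ is the curve $\bX/S$ with weight $w(x)|S_x|$ at the orbit of $x$.

Second, call a finite subgroup $H\subseteq\Pic\X$ \emph{regular} if $|H|$ is prime to $p$ or $2g_\bX+t=2$. The latter means that $\X$ is an elliptic curve or a line with exactly two weighted points. If $y\in\overline K^*$ and $y^n\in K$, put $\dv y=\frac1n\dv(y^n)$. Let $\widetilde H$ be the group of all such $y$ for which $\dv y$ lies in $\Div\X$ and has its class in $H$. Let $\pi\colon\bX_H\to\bX$ be the smooth projective model of $K_H=K(\widetilde H)$. Taking the coefficient at $x$ gives a homomorphism $H\to\frac1{w(x)}\Z/\Z$; let $H_x$ be its kernel and $e_x$ the order of its image. For regular $H$, the \emph{Kummer cover} $\X_H$ is $\bX_H$ with weight $w(x)/e_x$ at each point over $x$. We denote by $\N_H\subseteq\Aut\X_H$ the group of automorphisms of $\bX_H$ lying over an automorphism of $\X$ that stabilizes $H$.

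\begin{thm}\label{main}
Let $\X$ be a weighted projective curve over $k$.
\begin{itemize}
\item[(1)] Let a finite group $G$ act faithfully on $\coh\X$, and let $H\subseteq N$ be the radical of the commutator pairing. Then $(\coh\X)^G$ is hereditary if and only if $N$ is regular and $\Gamma$ is tame. In that case the action determines a lifting of $\Gamma$ to $\N_H$, and
\[
(\coh\X)^G\simeq\coh\Y,\qquad \Y=\X_H/\Gamma,\qquad \chi_\Y=\frac{|H|}{|\Gamma|}\,\chi_\X .
\]
\item[(2)] For any action of a finite group $G$, the category $(\coh\X)^G$ is a finite product of blocks. Each hereditary block is the equivariant category of a faithful action on $\coh\X$. If $|G|$ is prime to $p$, every block is hereditary.
\item[(3)] For a weighted projective curve $\Y$ the following are equivalent:
\begin{itemize}
\item[(a)] $\coh\Y$ is a block of $(\coh\X)^G$ for some finite group action;
\item[(b)] $\coh\Y\simeq(\coh\X)^G$ for some faithful finite group action;
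\item[(c)] $\Y\cong\X_H/S$ for some regular $H$ and some finite tame $S\subseteq\N_H$.
\end{itemize}
We then write $\X\rel\Y$.
\item[(4)] If $\X\rel\Y$, then $\X$ and $\Y$ are both domestic, or both in the class of tubular lines and elliptic curves, or both wild. For $p=0$, Tables \ref{dom} and \ref{tub} list all relations $\X\rel\Y$ with $\chi_\X\geq0$.
\end{itemize}
\end{thm}

The hereditary blocks in (2) are identified exactly in Section \ref{pfmain}. In the tables, a line with at most three weighted points is denoted by its weights, and entries equal to $1$ may be dropped. For an elliptic curve $\bE$, the quotient $\bE/\pm$ is the associated line of type $(2,2,2,2)$.

\begin{table}[ht]
\caption{All equivariant relations of domestic type}\label{dom}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}\hline
$\X$&$\Y$\\\hline
$(1,1)$&$(m,m)$, $(2,2,m)$ for $m\geq1$; $(2,3,3)$, $(2,3,4)$, $(2,3,5)$\\\hline
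$(n,n)$, $n\geq2$&$(m,m)$, $(2,2,m)$ for $m\geq1$\\\hline
$(a,c)$, $a\neq c$&$(a',c')$ with $a'/c'=a/c$\\\hline
$(2,2,2)$&$(m,m)$, $(2,2,m)$ for $1\leq m\leq4$; $(2,3,3)$, $(2,3,4)$\\\hline
$(2,2,n)$, $n\geq3$&$(m,m)$, $(2,2,m)$ for $m\in\{n/2,\,n,\,2n\}\cap\Z$\\\hline
$(2,3,3)$&$(2,2,2)$, $(2,2,4)$, $(2,3,3)$, $(2,3,4)$\\\hline
$(2,3,4)$&$(2,3,3)$, $(2,3,4)$\\\hline
$(2,3,5)$&$(2,3,5)$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{All equivariant relations of tubular or elliptic type}\label{tub}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{|c|l|l|}\hline
$\X$&$\Y=\bE/B$ and $\Y=(\bE/B)/\pm$,&further $\Y$\\
&with $B\subset\bE$ cyclic of order&\\\hline
$\bE$&any&$(2,4,4)$ if $j(\bE)=1728$;\\
&&$(3,3,3)$, $(2,3,6)$ if $j(\bE)=0$\\\hline
$\bE/\pm$&$1$, $2$, $4$&as in the first row\\\hline
$(3,3,3)$&$1$, $3$, where $j(\bE)=0$&$(3,3,3)$, $(2,3,6)$\\\hline
$(2,4,4)$&$1$, $2$, where $j(\bE)=1728$&$(2,4,4)$\\\hline
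$(2,3,6)$&$1$, where $j(\bE)=0$&$(3,3,3)$, $(2,3,6)$\\\hline
\end{tabular}
\end{table}

The function field of $\Y=\X_H/\Gamma$ is $K_H^\Gamma$. Its discrete invariants are computed as follows. For a finite abelian group $A$ put $A^*=\Hom(A,k^*)$. Let $\gamma\in\Gamma_x$. If $h$ lies in the group $H_x^\gamma$ of $\gamma$-fixed elements of $H_x$, represent it by some $y\in\widetilde H$ whose divisor has coefficient $0$ at $x$, and put $\theta_\gamma(h)=(\gamma(y)/y)(x)$. This is a character of $H_x^\gamma$. Set $f_x(\gamma)=|(H_x^\gamma)^*|$ if $\theta_\gamma$ is trivial, and $f_x(\gamma)=0$ otherwise.

\begin{prop}\label{weights}
Let $\Y=\X_H/\Gamma$ be as in Theorem \ref{main}(1). For $x\in\bX$ let $\gamma_x$ generate the cyclic group $\Gamma_x$, and put $r_x=|\Gamma_x|$ and $d_x=w(x)/e_x$. The fibre of $\Y$ over the orbit $\Gamma x$ consists of
\[
n_{x,\ell}=\frac1\ell\sum_{j\mid\ell}\mu(\ell/j)\,f_x(\gamma_x^j)
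\]
points of weight $d_xr_x/\ell$ for each $\ell\mid r_x$, where $\mu$ is the M\"obius function. Moreover
\[
2-2g_\bY=\frac{|H|}{|\Gamma|}\chi_\X+\sum_{x\in\bX/\Gamma}\ \sum_{\ell\mid r_x}n_{x,\ell}\Big(1-\frac{\ell}{d_xr_x}\Big).
\]
\end{prop}

The setting of \cite[Theorem 1.1 and Proposition 1.2]{DRZ} is the case $p=0$, $g_\bX=0$, $\Gamma=1$, $b=1$. Outside that case new relations appear. For instance $(3,3,n)\rel(2,n,2n)$ multiplies the Euler characteristic by $3/2$, and a fixed group of degree shifts can yield curves of different genera. As applications we extend the result to actions on derived categories, and we bound the locus of smooth curves that can be reached from weighted projective lines.

Several tools in the proof are known. The reduction to faithful actions is Clifford theory, as used in \cite{BO,BGLL}. Invariant categories are related to quotients of gerbes in \cite{Pe}, and our use of Tsen's theorem corresponds to the vanishing of Brauer groups of orbifold curves; compare \cite{Bi}. The link between tame ramification and heredity goes back to Auslander and Rim \cite{AR}, and it is classical to locate the singularities of a cover $u^p=f$ by means of $df/f$.

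Section 2 collects facts on group actions and removes the kernel of an action. Section 3 treats quotients and Kummer covers. These are combined in Section 4 to prove Theorem \ref{main} and Proposition \ref{weights}. Section 5 contains the applications.

\section{Group actions on abelian categories}

\subsection{Equivariant objects}
An \emph{action} of a finite group $G$ on a $k$-linear abelian category $\A$ is a family of autoequivalences $F_g$ with isomorphisms $\varepsilon_{g,h}\colon F_gF_h\to F_{gh}$ satisfying the associativity condition. An object of $\A^G$ is an object $E$ with isomorphisms $\alpha_g\colon F_gE\to E$ such that $\alpha_{gh}\circ\varepsilon_{g,h}=\alpha_g\circ F_g(\alpha_h)$. We use the following formal facts, none of which needs $|G|$ to be invertible; see \cite[Section 3]{BO} and \cite[Section 2]{CCR}.

\begin{itemize}
\item[(G1)] For $S\subseteq G$, restriction and induction between $\A^G$ and $\A^S$ are exact and adjoint on both sides. Each $E\in\A^S$ is a summand of $\Res\Ind E$.
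\item[(G2)] If $S$ is normal, then $G/S$ acts on $\A^S$, the coset $gS$ acting by a lift of $F_g$, and $(\A^S)^{G/S}\simeq\A^G$.
\item[(G3)] If $G$ permutes the factors of $\A=\prod\A_i$ transitively, then $\A^G\simeq\A_1^{G_1}$, where $G_1$ is the stabilizer of $\A_1$.
\item[(G4)] An action on the category $\md K$ of finite-dimensional vector spaces over a field $K\supseteq k$ is given by a crossed product $Q=\bigoplus_gKu_g$, with $F_g=Ku_g\otimes_K-$. Then $(\md K)^S$ is the category of modules over $Q_S=\bigoplus_{g\in S}Ku_g$. In (G2), $gS$ acts on the centre of $Q_S$ by conjugation with $u_g$.
\end{itemize}

A category is \emph{hereditary} if $\Ext^2$ vanishes. A \emph{block} is a nonzero direct factor that has no nontrivial product decomposition.

\begin{lem}\label{desc}
If $\A^G$ is hereditary, then so is $\A^S$ for every subgroup $S$.
\end{lem}
\begin{proof}
By (G1), $\Ext^2(E,E')$ is a summand of $\Ext^2(E,\Res\Ind E')$. Exact adjoint functors identify this group with $\Ext^2(\Ind E,\Ind E')=0$.
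\end{proof}

\subsection{The kernel of an action}
Let $G_0=\{g\mid F_g\cong\id\}$, and assume
\begin{equation}\label{nat}
\Nat(\id,\id)=k,\qquad \Nat(\id,F_g)=0\quad\text{for }g\notin G_0 .
\end{equation}
We may take $F_g=\id$ for $g\in G_0$. Then $\varepsilon$ restricts to a $2$-cocycle on $G_0$. Let $R$ be its twisted group algebra, with block decomposition $R=\prod R_i$. We have $\A^{G_0}=\prod\A_{R_i}$, where $\A_{R_i}$ is the category of objects of $\A$ equipped with an $R_i$-module structure.

\begin{prop}\label{cliff}
The categories $\A_{R_i}$ are the blocks of $\A^{G_0}$, so $G$ permutes them. Let $G_i$ be the stabilizer of $\A_{R_i}$. The blocks of $\A^G$ are the categories $(\A_{R_i})^{G_i/G_0}$, one for each $G$-orbit. If $R_i$ is simple, the corresponding block is equivalent to $\A^{G_i/G_0}$ for an action in which $gG_0$ acts by a functor isomorphic to $F_g$.
\end{prop}
\begin{proof}
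Let $U\colon\A^G\to\A$ be the forgetful functor. Adjunction gives
\[
\End(U)=\Nat(\id,U\Ind)=\bigoplus_g\Nat(\id,F_g),
\]
where $\eta\colon\id\to F_g$ acts on $U(E,\alpha)$ as $\alpha_g\circ\eta_E$. By \eqref{nat} this algebra is $R$. A direct factor of $\A^G$ defines a central idempotent of $\End(U)$. It therefore consists of the objects whose restriction to $G_0$ lies in $\prod_{i\in I}\A_{R_i}$, for some set $I$. For $G=G_0$ this is the first claim. In general, the indices at which an equivariant object has a nonzero component form a $G$-stable set. So the blocks of $\A^G$ correspond to the orbits, and (G2) and (G3) describe them.

If $R_i=\End_k(V)$, then $V\otimes_k-$ is an equivalence $\A\to\A_{R_i}$. The transported action $F'$ satisfies $V\otimes F'_g\cong V\otimes F_g$ as endofunctors of $\A$. Both $F'_g$ and $F_g$ have endomorphism ring $k$, so $F'_g\cong F_g$.
\end{proof}

\section{Weighted projective curves and their covers}

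From now on $\A=\coh\X$. The coefficient of a divisor $D$ at $x$ is written $D(x)$.

\subsection{Sheaves and orders}
One can define $\A$ by the cycle construction, by a root stack or by a hereditary order. We recall its standard properties, valid in every characteristic \cite{BV,GL,L2,RV}.

\begin{itemize}
\item[(W1)] $\A$ is noetherian and hereditary, and has Serre duality and a tensor product. Its line bundles are the $\cO(D)$ with $D\in\Div\X$, and their classes form $\Pic\X$. As sheaves on $\bX$ we have $\sHom(\cO(D'),\cO(D))=\cO_\bX(\lfloor D-D'\rfloor)$. Every object is a quotient of a finite sum of line bundles.
\item[(W2)] The finite length objects form a coproduct of tubes $\mathcal U_x$ of rank $w(x)$, and the quotient of $\A$ by them is $\md K$. The simple objects of $\mathcal U_x$ are the sheaves $\cO(D)/\cO(D-x/w(x))$, classified by $D(x)$ modulo $\Z$.
\item[(W3)] Call a finite set $\mathcal D\subset\Div\X$ \emph{full} if for each $x$ the numbers $D(x)$, $D\in\mathcal D$, exhaust $\frac1{w(x)}\Z/\Z$. Then $\sHom(\bigoplus_{\mathcal D}\cO(D),-)$ identifies $\A$ with the coherent modules over the order $\big(\cO_\bX(\lfloor D-D'\rfloor)\big)_{D,D'\in\mathcal D}$.
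\end{itemize}

The next lemma is known; for lines see \cite{LM}. We include a proof.

\begin{lem}\label{auto}
Every equivalence $F\colon\coh\X\to\coh\X'$ is isomorphic to $L\otimes\sigma_*(-)$ for an isomorphism $\sigma\colon\X\to\X'$ and a line bundle $L$. The space $\Nat(L\otimes\sigma_*,L'\otimes\sigma'_*)$ equals $\Hom(L,L')$ if $\sigma=\sigma'$, and is zero otherwise.
\end{lem}
\begin{proof}
By (W2), $F$ preserves line bundles, so after a twist $F\cO=\cO$. Then $F$ induces an isomorphism of function fields and a bijection of tubes preserving their ranks. Write $f\in K^*$ as $ac^{-1}$ with nonzero maps $a,c$ from a line bundle to $\cO$. Then $w(x)v_x(f)$ is the difference of the lengths at $x$ of the cokernels of $a$ and $c$. Hence the field isomorphism and the bijection of tubes come from one isomorphism $\sigma\colon\X\to\X'$.

Composing with $\sigma_*^{-1}$, we may assume that $F$ fixes $\cO$, the elements of $K$ and every tube. The line bundle $F\cO(D)$ has a generic trivialization, which identifies it with some $\cO(D')$. Comparing lengths at each point gives $D'=D$. These identifications respect morphisms, which are elements of $K$. So $F\cong\id$ on sums of line bundles, and by (W1) and exactness on all of $\A$.

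A natural transformation is determined by its values on line bundles, hence by its effect on $\md K$. There it is an element $a$ of the function field with $a\sigma(f)=\sigma'(f)a$ for all $f$. Evaluation at $\cO$ now gives the last claim.
\end{proof}

Thus $\coh\X$ determines $\X$, and $\Aut(\coh\X)=\Pic\X\rtimes\Aut\X$. A nontrivial torsion line bundle has no nonzero section, so \eqref{nat} holds for every finite group action on $\A$.

Let $G$ act on $\A$ with image $\Gamma$ in $\Aut\X$, and let $q\colon\bX\to\bB=\bX/\Gamma$. We write $Q=\bigoplus Ku_g$ for the crossed product of the induced action on $\md K$. By Lemma \ref{auto} the action is $\cO_\bB$-linear and restricts to open subsets of $\bB$. So the invariant local homomorphisms between equivariant objects form coherent sheaves $\sHom_G(E,E')$ on $\bB$.

Call $P\in\A^G$ \emph{locally projective} if $\sHom_G(P,-)$ is exact. Call it a \emph{local progenerator} if this functor is also faithful, or equivalently if in addition every simple object is a quotient of $P$. Morita theory over the affine open subsets of $\bB$ then identifies $\A^G$ with the coherent modules over the order $\sEnd_G(P)$. Since $\sHom_G(\Ind P,E)=q_*\sHom(P,E)$, induction from $\A$ preserves both properties. In particular local progenerators exist.

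\begin{lem}\label{local}
Let $\mathcal B$ be a hereditary direct factor of $\A^G$. Then every torsion-free $P\in\mathcal B$ is locally projective, and the stalks of $\sEnd_G(P)$ are hereditary rings.
\end{lem}
\begin{proof}
Write $\mathcal B$ as the category of coherent modules over an $\cO_\bB$-order $\Lambda$. Let $s$ be a uniformizer at $z\in\bB$. For $P$ torsion-free, the skyscraper module $T=P_z/sP_z$ satisfies $\Ext^2_{\Lambda_z}(T,E_z)=\Ext^2_\Lambda(T,E)=0$ for all $E$. So $s$ acts surjectively on $\Ext^1_{\Lambda_z}(P_z,E_z)$, and this group vanishes by Nakayama's lemma. Thus $P_z$ is projective. Applied to one-sided ideals, this shows that $\Lambda_z$ is hereditary. The same then holds for the endomorphism ring of the projective module $P_z$.
\end{proof}

\subsection{Actions that are faithful on the curve}
For a tame group $S$ the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
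\chi_\X=|S|\,\chi_{\X/S}.
\end{equation}
For geometric actions over $\mathbb C$, the equivalence in the next result is \cite[Proposition 3]{L1}.

\begin{prop}\label{quot}
Let $G$ act on $\A$ so that $G\to\Aut\X$ is injective. After conjugation by a line bundle, the action is isomorphic to the geometric action $g\mapsto g_*$. The category $\A^G$ is hereditary if and only if $G$ is tame, and then there is an $\cO_\bB$-linear equivalence $\A^G\simeq\coh(\X/G)$.
\end{prop}
\begin{proof}
The algebra $Q$ is central simple of degree $|G|$ over $K^G$. By Tsen's theorem it is a matrix algebra, so a minimal left ideal has dimension one over $K$. Now $Q$ is the generic fibre of $\Ind\cO$. The unique saturated subsheaf whose generic fibre is this ideal is an equivariant line bundle $(L,\alpha)$. Conjugating the action, we may assume $L=\cO$. By Lemma \ref{auto} there is a unique isomorphism $F_g\to g_*$ that carries $\alpha_g$ to the canonical map $g_*\cO\to\cO$. The two resulting isomorphisms $F_gF_h\to(gh)_*$ differ by a scalar, and evaluation at $\cO$ shows that it is $1$. So we may assume that the action is geometric.

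The value of the trace of a local function $f$ at $q(x)$ is $|G_x|\sum_{x'\in Gx}f(x')$. Hence the trace $q_*\cO_\bX\to\cO_\bB$ is onto exactly when $G$ is tame. This map is obtained by applying $\sHom_G(\cO,-)$ to the epimorphism $\Ind\cO\to\cO$. By Lemma \ref{local}, heredity therefore implies tameness.

Let $G$ be tame. Locally on $\bB$ there is a function $f$ of trace $1$, and $m\mapsto\sum_gg(fm)$ is a natural projection onto invariants. So equivariant line bundles are locally projective. The map $q^*$ identifies $\Div(\X/G)$ with $(\Div\X)^G$, and
\[
\sHom_G(\cO(q^*D'),\cO(q^*D))=\cO_\bB(\lfloor D-D'\rfloor).
\]
Let $\mathcal D\subset\Div(\X/G)$ be full. By (W3) it remains to show that every simple object of $\A^G$ is a quotient of some $\cO(q^*D)$ with $D\in\mathcal D$.

By (G3) the simple objects over $Gx$ are those of $\mathcal U_x^{G_x}$. The group $G_x$ acts faithfully on the tangent line at $x$, so it is cyclic, say of order $r$. It fixes each of the $w=w(x)$ simple sheaves at $x$. So there are $rw$ simple objects, namely a simple sheaf with one of its $r$ linearizations. Consider the simple quotient of $\cO(q^*D)$ at $x$. Raising $D(q(x))$ by $1/(rw)$ replaces its underlying sheaf by the next one in the tube. Raising $D(q(x))$ by $1/r$ multiplies its linearization by the tangent character. Hence all $rw$ simple objects occur.
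\end{proof}

\subsection{Kummer covers}
For a finite subgroup $H\subseteq\Pic\X$, the map $y\mapsto[\dv y]$ identifies $\widetilde H/K^*$ with $H$, because constants have roots of every order. Choose a representative $y_h$ for each $h\in H$.

\begin{lem}\label{kum}
Let $H$ be regular.
\begin{itemize}
\item[(1)] We have $K_H=\bigoplus_hKy_h$, and for all $D\in\Div\X$
\begin{equation}\label{push}
\pi_*\cO_{\bX_H}(\lfloor\pi^*D\rfloor)=\bigoplus_{h\in H}\cO_\bX(\lfloor D+\dv y_h\rfloor)\,y_h .
\end{equation}
\item[(2)] Over a weighted point $x$ the ramification index of $\pi$ is $e_x$. Moreover $\chi_{\X_H}=|H|\chi_\X$.
\item[(3)] The extension $K_H/K$ is normal with automorphism group $H^*$. For $A\subseteq H^*$ with annihilator $A^\perp\subseteq H$ we have $\X_H/A=\X_{A^\perp}$.
\end{itemize}
\end{lem}
\begin{proof}
Conjugates of $y_h$ differ from it by roots of unity. So once $K_H=\bigoplus Ky_h$ is known, the extension is normal with group $H^*$ and the fixed field of $A$ is $K_{A^\perp}$. In (3) only the weights then need checking. There are three cases.

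Suppose $|H|$ is prime to $p$. By Kummer theory $K_H/K$ is Galois with eigenspaces $Ky_h$. The left side of \eqref{push} is $H^*$-stable, so it is the sum of its intersections with these spaces. A function $fy_h$ is a local section exactly where $\dv f+\dv y_h+D\geq0$. This proves (1). Units of $k[[s]]$ have roots of every order prime to $p$, so adjoining $\widetilde H$ to the completion $k((s))$ at any point $x$ gives $k((s^{1/e_x}))$. Now (2) and (3) follow from \eqref{RH} and the multiplicativity of ramification indices.

Suppose $K=k(s)$, with weights $a,c$ at $0,\infty$ and no others. Every class has a representative supported on $\{0,\infty\}$, so $H$ is generated by $\frac1n\dv s$ for some $n\mid\gcd(a,c)$. Then $K_H=k(y)$ with $y^n=s$, and $\X_H=(a/n,c/n)$. This gives (2). The group $A$ fixes $0,\infty$ and acts freely elsewhere, which gives (3). By the projection formula it suffices to check \eqref{push} for $D$ supported on $\{0,\infty\}$. On each standard chart both sides are then spanned by the same powers of $y$.

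Suppose $\X$ is an elliptic curve. Let $\pi$ be the isogeny dual to $\Pic^0\bX\to\Pic^0\bX/H$. It is a torsor under the Cartier dual of the constant group $H$, and $\pi_*\cO$ is an $H$-graded algebra whose components are the line bundles in $H$ \cite[\S15]{Mu}. Its generic fibre is therefore $K_H=\bigoplus Ky_h$, and \eqref{push} follows from the projection formula. All the curves involved have genus one and no weights, so $A$ acts freely. This gives (2) and (3).
\end{proof}

\subsection{Actions by degree shifts}
For a faithful action, the commutator pairing is given by $u_mu_n=b(m,n)u_nu_m$ in $Q_N$.

\begin{prop}\label{shift}
Let a finite subgroup $M\subseteq\Pic\X$ act on $\A$ by the corresponding degree shifts, with trivial commutator pairing. Then $\A^M$ is hereditary if and only if $M$ is regular. In that case $Q_M\cong K_M$ as graded $K$-algebras, and there is an equivalence $\A^M\simeq\coh\X_M$ inducing this isomorphism.
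\end{prop}
\begin{proof}
Write $L_m=\cO(D_m)u_m$. If $nm=0$, then $u_m^n\in K^*$ has divisor $nD_m$, since multiplication identifies $L_m^{\otimes n}$ with $\cO$. Adjunction gives
\begin{equation}\label{hom}
\sHom_M(\Ind\cO(D'),\Ind\cO(D))=\bigoplus_m\cO_\bX(\lfloor D-D'+D_m\rfloor)\,u_m,
\end{equation}
and composition is the multiplication of the commutative algebra $Q_M$.

Let $M$ be regular. Choose a $K$-homomorphism $Q_M\to\overline K$. It sends $u_m$ to an element of $\widetilde M$ with divisor $D_m$, so by Lemma \ref{kum}(1) it is an isomorphism onto $K_M$. If $\mathcal D\subset\Div\X$ is full, then so is $\pi^*\mathcal D\subset\Div\X_M$, by Lemma \ref{kum}(2). By \eqref{push} and \eqref{hom}, the local progenerator $\bigoplus_{\mathcal D}\Ind\cO(D)$ has as its endomorphism order the direct image of the order attached to $\pi^*\mathcal D$ in (W3). Since $\pi$ is finite, $\A^M\simeq\coh\X_M$.

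Conversely, suppose that $\A^M$ is hereditary and that $p$ divides $|M|$. We must show $2g_\bX+t=2$. By Lemma \ref{desc} we may assume that $M=\langle m\rangle$ has order $p$. Put $u=u_m$, $D=D_m$ and $f=u^p$, so that $\dv f=pD$. As $D$ is not principal, $f\notin K^p$. Hence $\omega=df/f$ is a nonzero differential. We compute its order at each point $x$.

If $D(x)\notin\Z$, then $x$ is weighted and $v_x(f)$ is prime to $p$. So $\omega$ has a simple pole at $x$.

If $D(x)\in\Z$, rescale $u$ by an element of $K^*$ so that $D(x)=0$. This does not change $\omega$. By \eqref{hom} the stalk of $\sEnd_M(\Ind\cO)$ at $x$ is the local ring
\[
\mathfrak o=\cO_{\bX,x}[u]\big/\big((u-c)^p-(f-f(x))\big),\qquad c^p=f(x).
\]
By Lemma \ref{local} it is hereditary, hence a discrete valuation ring. This forces $f-f(x)$ to be a uniformizer at $x$, so $\omega$ has order $0$ there. It also shows that a uniformizer at $x$ generates $\mathfrak m^p$, where $\mathfrak m$ is the maximal ideal of $\mathfrak o$. If $x$ were weighted, then by \eqref{hom} the object $\Ind\cO\oplus\Ind\cO(x/w(x))$ would have endomorphism ring
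\[
\begin{pmatrix}\mathfrak o&\mathfrak m^p\\ \mathfrak o&\mathfrak o\end{pmatrix}
\]
at $x$. The indecomposable lattice $(\mathfrak m,\mathfrak o)^{T}$ over this ring is isomorphic to neither column, so it is not projective. This contradicts Lemma \ref{local}. Hence $w(x)=1$.

Thus $\dv\omega$ is minus the sum of the weighted points, and $2g_\bX-2=-t$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}, apart from the tables}\label{pfmain}
We first note that, for regular $H$, a finite subgroup of $\N_H$ acting faithfully on $\bX$ is tame on $\bX_H$ if and only if it is tame on $\bX$. Indeed, by Lemma \ref{kum}(3) the fibres of $\pi$ are $H^*$-orbits, so their sizes are prime to $p$. Hence an element of order $p$ has a fixed point on $\bX_H$ exactly when it has one on $\bX$.

(1) The commutator pairing is trivial on cyclic subgroups. If $\A^G$ is hereditary, then Lemma \ref{desc} and Proposition \ref{shift}, applied to any subgroup of $N$ of order $p$, show that $N$ is regular. So assume from now on that $N$ is regular. Then all its subgroups are regular.

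Choose a maximal subgroup $M\subseteq N$ on which $b$ is trivial. It contains $H$ and is its own orthogonal. By Proposition \ref{shift}, $\A^M\simeq\coh\X_M$, with function field $Q_M=K_M$. By (G4), an element $n\in N$ acts on this field by $u_m\mapsto b(n,m)u_m$. Hence $N/M$ acts faithfully on $\bX_M$, as a subgroup of $M^*$ with annihilator $H$. Its order is prime to $p$. By (G2), Proposition \ref{quot} and Lemma \ref{kum}(3),
\[
\A^N\simeq(\coh\X_M)^{N/M}\simeq\coh\X_H .
\]
This equivalence identifies $K_H$ with the centre $Q_H$ of $Q_N$.

Now $\Gamma=G/N$ acts on $\coh\X_H$. By (G4) it acts on $K_H$ by conjugation with the $u_g$. This action extends the faithful action of $\Gamma$ on $K$, and it permutes the lines $Ku_h$ according to the action of $\Gamma$ on $\Pic\X$. So it is a lifting of $\Gamma$ to $\N_H$. By Proposition \ref{quot} and the remark above, $\A^G\simeq(\coh\X_H)^\Gamma$ is hereditary if and only if $\Gamma$ is tame, and it is then equivalent to $\coh(\X_H/\Gamma)$. The formula for $\chi_\Y$ follows from \eqref{RH} and Lemma \ref{kum}(2).

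(2) Proposition \ref{cliff} describes the blocks. We prove the following exact criterion: \emph{the block $(\A_{R_i})^{G_i/G_0}$ is hereditary if and only if $R_i$ is simple and the subgroup $G_i/G_0$ of $\Aut(\coh\X)$ satisfies the condition in \textup{(1)}.}

If the block is hereditary, so is $\A_{R_i}$, by Lemma \ref{desc}. By Lemma \ref{local}, $V\otimes\cO$ is then locally projective for every finite-dimensional $R_i$-module $V$. Since
\[
\sHom_{G_0}(V\otimes\cO,V'\otimes\cO)=\Hom_{R_i}(V,V')\otimes\cO_\bX,
\]
every such $V$ is projective. So the block $R_i$ is simple. When $R_i$ is simple, Proposition \ref{cliff} shows that the block comes from a faithful action of $G_i/G_0$, and (1) applies. This proves the criterion. If $|G|$ is prime to $p$, it is satisfied by Maschke's theorem.

(3) The equivalence of (a) and (b) follows from (2), and (b) implies (c) by (1) and Lemma \ref{auto}. Assume (c) and put $A=S\cap H^*$. Then $S/A$ is a tame subgroup of $\N_{A^\perp}$ that acts faithfully on $\bX$, and $\X_H/S=\X_{A^\perp}/(S/A)$. So we may assume that $S=\Gamma$ acts faithfully on $\bX$.

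The line bundles $L_h=\cO(\dv y_h)y_h$ do not depend on the choice of the $y_h$. The product of $K_H$ and the action of $\Gamma$ give isomorphisms $L_h\otimes\gamma_*L_{h'}\to L_{h+\gamma h'}$. They define maps $\varepsilon$ for the functors
\[
F_{(h,\gamma)}=L_h\otimes\gamma_*(-),\qquad (h,\gamma)\in H\rtimes\Gamma .
\]
Associativity can be checked on generic fibres, where it is the associativity of the skew group ring $Q=K_H*\Gamma$. This action is faithful, has $N=H$ and $b=1$, and determines the given lifting of $\Gamma$. By (1) its equivariant category is $\coh(\X_H/\Gamma)$.

(4) By (1) and (3), $\X\rel\Y$ implies that $\chi_\X$ and $\chi_\Y$ have the same sign. This is the trichotomy. The tables are established in Sections \ref{pfdom} and \ref{pftub}.\qed

\subsection{Two reformulations}

\begin{cor}\label{lines}
Let $\X$ be a weighted projective line with $t\geq3$, and let $T\subset\Pic\X$ be the group of torsion elements of order prime to $p$. A faithful action of $G$ has a hereditary equivariant category if and only if $|G|$ is prime to $p$. Moreover $\X\rel\Y$ if and only if $\Y\cong\X_T/S$ for a subgroup $S$ of the finite group $\N_T$ with $|S|$ prime to $p$. In particular only finitely many $\Y$ occur.
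\end{cor}
\begin{proof}
Here regular means of order prime to $p$. The same holds for tame subgroups of $\Aut\X$, since every automorphism of $\mathbb P^1$ has a fixed point. The groups $T$ and $\Aut\X$ are finite, hence so is $\N_T$. Let $\Y=\X_H/\Gamma$ be as in Theorem \ref{main}(1), so that $H\subseteq T$. Each element of $\Gamma$ extends to an automorphism of $\overline K$, and this preserves $K_T$. Let $S\subseteq\N_T$ consist of all extensions to $K_T$ of elements of $\Gamma$. Its order is $|T/H|\,|\Gamma|$, and $\X_T/S=\X_H/\Gamma$ by Lemma \ref{kum}(3). The converse is Theorem \ref{main}(3).
\end{proof}

\begin{cor}\label{roof}
Let $p=0$. If $\X=\W/A$ with $A$ finite abelian, then $\W=\X_H$ for a subgroup $H$ of order $|A|$, and $\N_H$ is the normalizer of $A$ in $\Aut\W$. Consequently $\X\rel\Y$ if and only if there are a weighted projective curve $\W$ and a finite group $A\rtimes\Gamma\subseteq\Aut\W$, with $A$ abelian, such that $\X\cong\W/A$ and $\Y\cong\W/\Gamma$.
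\end{cor}
\begin{proof}
A nonzero eigenfunction of $A$ has an invariant divisor, which is the pullback of an element of $\Div\X$. So these eigenfunctions form a group $\widetilde H$ with $H^*=A$, and they generate the function field of $\W$. The weights of $\W$ and $\X_H$ agree because both have quotient $\X$. An automorphism of $\W$ normalizes $A$ exactly when it descends to $\X$, and it then permutes the eigenspaces. Now apply Theorem \ref{main}(1) and (3).
\end{proof}

\subsection{The domestic table}\label{pfdom}
Let $p=0$ and $\chi_\X>0$. In Corollary \ref{roof} the curve $\W$ is domestic, so $\Pi=A\rtimes\Gamma$ is a finite subgroup of $\mathrm{PGL}_2(k)$. Let $\sC_n$ and $\sD_n$ denote cyclic and dihedral groups of orders $n$ and $2n$. The following cases are exhaustive.

(i) $\W=(a,c)$ with $a,c\geq1$ placed at $0,\infty$, and $\Pi$ fixes both points. Then $A=\sC_m$ and $\Gamma=\sC_n$ with $m,n$ arbitrary coprime integers. We get $(ma,mc)\rel(na,nc)$.

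(ii) $\W=(a,a)$ with $a\geq1$, and $\Pi$ preserves $\{0,\infty\}$ and interchanges the two points. Here $\sC_n$ is the rotation group and $\sD_n$, $n\geq1$, also contains an interchange. We have $\W/\sC_n=(na,na)$ and $\W/\sD_n=(2,2,na)$. If $A=\sC_m$, then $\Gamma=\sD_n$ with $m,n$ arbitrary coprime integers, and $(ma,ma)\rel(2,2,na)$. If $A=\sD_1$, then $\Pi\subseteq\sD_2$ and $\Gamma$ is $1$, $\sC_2$ or $\sD_1$. If $A=\sD_2$, then $\Pi\subseteq\sD_4$ and $\Gamma$ is $1$ or $\sD_1$. These two possibilities give
\[
(2,2,a)\rel(a,a),\ (2a,2a),\ (2,2,a);\qquad (2,2,2a)\rel(a,a),\ (2,2,a).
\]

(iii) $\W=(1,1)$ and $\Pi$ is tetrahedral, octahedral or icosahedral. For $A=1$ we get $(1,1)\rel(2,3,3),(2,3,4),(2,3,5)$. Otherwise $A=\sD_2$ and $\Gamma$ is $\sC_3$ or $\sD_3$. This gives $(2,2,2)\rel(3,3),(2,2,3)$.

(iv) $\W$ has three weighted points. Then $\Aut\W$ is the group of their weight-preserving permutations. The nontrivial quotients are
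\begin{gather*}
(2,2,a)/\sC_2=(2,2,2a),\qquad (2,3,3)/\sC_2=(2,3,4),\\
(2,2,2)/\sC_3=(2,3,3),\qquad (2,2,2)/\sD_3=(2,3,4).
\end{gather*}
The first three give relations in both directions, and the last gives $(2,2,2)\rel(2,3,4)$. The only case in which $A$ and $\Gamma$ are both nontrivial is $\sC_3\rtimes\sC_2$. It gives $(2,3,3)\rel(2,2,4)$.

Sorting these relations by $\X$, together with $\X\rel\X$, yields Table \ref{dom}.

\subsection{The tubular and elliptic table}\label{pftub}
Let $p=0$. The tubular lines are the quotients $\bE/\sC_n$ with $\sC_n\subseteq\Aut(\bE,0)$. For $n=2,3,4,6$ their types are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. Here $n=4$ requires $j(\bE)=1728$, and $n=3,6$ require $j(\bE)=0$. If a finite group $S\subset\Aut\bE$ has translation subgroup $B$ and linear part $\sC_m$, then the cyclic group $S/B$ has a fixed point on $\bE/B$. Hence $\bE/S\cong(\bE/B)/\sC_m$. Since $\bE/\bE[l]\cong\bE$, we have $\bE/B\cong\bE/B'$ for a cyclic group $B'$ whose order divides the exponent of $B$.

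Let $\X=\bE/\sC_n$ and let $\zeta$ generate $\sC_n$. The isogeny $1-\zeta$ has degree $d=4,3,2,1$ respectively, and $(1-\zeta)^2=-d\zeta$. The group $A=\ker(1-\zeta)\times\sC_n$ is abelian, and $1-\zeta$ induces an isomorphism $\bE/A\cong\X$. Its order is $8,9,8,6$. This is also the order of $T$, which is the product of the weights divided by their least common multiple \cite[Lemma 4.1]{DRZ}. By Corollary \ref{roof}, $\X_T=\bE$ and $\N_T$ is the normalizer of $A$. The group $\Aut(\bE,0)$ normalizes $A$, and translation by $a$ does so exactly when $(1-\zeta)^2a=0$. Hence
\[
\N_T=\bE[d]\rtimes\Aut(\bE,0).
\]
By Corollary \ref{lines}, the curves $\Y$ are the $(\bE/B)/\sC_m$ with $\sC_m\subseteq\Aut(\bE,0)$ and $B\subseteq\bE[d]$ stable under $\sC_m$. For $m\leq2$ every $B$ is allowed, and for $m\geq3$ the curve depends only on $m$. This gives the last four rows.

Let $\X=\bE$. In Corollary \ref{roof} the map $\W\to\bE$ is an isogeny, and $\Gamma$ has the same linear part $\sC_m$ on both curves. So $\Y=\bE'/\sC_m$ with $\bE'$ isogenous to $\bE$ and $\sC_m\subseteq\Aut(\bE,0)$. All these curves occur: take $\Gamma=\sC_m$, with $\W=\bE'$ for $m\leq2$ and $\W=\bE$ for $m\geq3$. This gives the first row and completes the proof of Theorem \ref{main}.

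\begin{rem}
Take the line of type $(2,2,2,2)$ with weighted points $\infty,0,1,\lambda$, and $H=\langle\vec x_1-\vec x_2,\vec x_3-\vec x_4\rangle$ in the notation of \cite{DRZ}. Then $\X_H$ is the curve $z^2=(y^2-1)(y^2-\lambda)$. It is $2$-isogenous to the Legendre curve with parameter $\lambda$, and in general not isomorphic to it. This corrects the corresponding entry of \cite[Table 2]{DRZ}.
\end{rem}

\subsection{Proof of Proposition \ref{weights}}
Let $\widetilde H_x$ be the group of $y\in\widetilde H$ with $(\dv y)(x)=0$. It is an extension of $H_x$ by $\cO_{\bX,x}^*$. Choose the $y_h$ with $0\leq(\dv y_h)(x)<1$. By \eqref{push} they form a basis of $(\pi_*\cO_{\bX_H})_x$, and those with $h\notin H_x$ vanish on $\pi^{-1}(x)$. So evaluation identifies $\pi^{-1}(x)$ with the set of homomorphisms $\varphi\colon\widetilde H_x\to k^*$ that extend $f\mapsto f(x)$.

Such a $\varphi$ is fixed by $\gamma\in\Gamma_x$ exactly when it is trivial on the subgroup $\{\gamma(y)/y\mid y\in\widetilde H_x\}$. The element $\gamma(y)/y$ lies in $\cO_{\bX,x}^*$ exactly when the class of $y$ lies in $H_x^\gamma$. Since $k^*$ is divisible, a fixed point exists if and only if $\theta_\gamma$ is trivial. The fixed points then form a torsor under $(H_x/(\gamma-1)H_x)^*$, which has the same order as $(H_x^\gamma)^*$. So $\gamma$ has $f_x(\gamma)$ fixed points on $\pi^{-1}(x)$.

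By M\"obius inversion, $\Gamma_x$ has $n_{x,\ell}$ orbits of length $\ell$ on this fibre. A point of such an orbit has weight $d_x$ and a stabilizer of order $r_x/\ell$, so its image in $\Y$ has weight $d_xr_x/\ell$. The genus formula follows from $\chi_\Y=|H|\chi_\X/|\Gamma|$.\qed

\section{Applications}

\subsection{Examples}

\begin{exm}
Let $\X=(n,n,n)$ with $n$ prime to $p$, and let $G=T\cong(\Z/n)^2$. For each $m\mid n$ the standard degree-shift action can be twisted by a $2$-cocycle so that $b$ has order $m$. Then $H=mT$ and $K_H=k(s^{1/l},(1-s)^{1/l})$, where $l=n/m$. So $\Y$ is the Fermat curve of degree $l$ with weight $m$ at its $3l$ points on the coordinate lines. Thus the subgroup $G\subset\Aut(\coh\X)$ does not determine even the genus of $\Y$.
\end{exm}

\begin{exm}
Let $p\neq2,3$ and $n\geq4$. Let $\X=(3,3,n)$, with these weights at $s=0,\infty,1$, and let $H$ be generated by $\frac13\dv s$. Then $\X_H=(n,n,n)$ is given by $y^3=s$, and its quotient by $y\mapsto y^{-1}$ is $(2,n,2n)$. So an action of the symmetric group $S_3$ gives $(3,3,n)\rel(2,n,2n)$. The ratio of Euler characteristics is $3/2$. Hence this relation comes neither from a group of degree shifts nor from a geometric action.
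\end{exm}

\begin{exm}
Let $p>0$. The degree-shift action of the torsion group on $(p,p)$ gives $\mathbb P^1$. On $(p,p,p)$, no action by a nontrivial finite group of degree shifts gives a hereditary category. For $p=2$, the action of the dualizing element on a line of type $(2,2,2,2)$ does not give an elliptic curve.
\end{exm}

\begin{exm}
A finite subgroup of $\Aut(\coh\X)$ need not come from an action; the obstruction lies in $H^3(G,k^*)$ \cite[Section 2]{BO}. We do not compute it in general. Proposition \ref{quot} settles the case $G\cap\Pic\X=0$: such a group acts if and only if it fixes the class of a line bundle. For example, let $p\neq2$, $\X=(2,2)$, $\sigma(s)=-s$, and let $L$ have order two. The involution $L\otimes\sigma_*$ fixes no line bundle, so it does not come from an action of $\Z/2$.
\end{exm}

\subsection{Relation to derived categories}
The next result extends the theorem of \cite{BO} on elliptic curves to all weighted projective curves and all actions, symplectic or not.

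\begin{prop}
Let a finite group $G$ of order prime to $p$ act on $D^b(\coh\X)$ by triangle functors. Then the action preserves $\coh\X$, and $D^b(\coh\X)^G\simeq\prod_iD^b(\coh\Y_i)$ for finitely many curves $\Y_i$ with $\X\rel\Y_i$.
\end{prop}
\begin{proof}
Every indecomposable complex has the form $E[n]$, where $E$ is a vector bundle or has finite length. Give it level $2n$ or $2n+1$ respectively. A \emph{path} is a chain of nonzero morphisms between indecomposables. Levels do not decrease along paths. A nonzero bundle $E$ maps onto a simple sheaf in each tube. By Serre duality, each tube also has a simple sheaf with a nonzero map to $E[1]$. Any two indecomposables of a tube are joined by paths in both directions. So there is a path from any indecomposable to any indecomposable of higher level.

Let $F$ be an autoequivalence of finite order, and suppose that an indecomposable $E$ and its image $FE$ have different levels. Then there is a path from one to the other. Applying the powers of $F$ gives a path in the opposite direction, which is impossible. So $G$ preserves $\A=\coh\X$.

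Let $P$ be a local progenerator of $\A$ and $x\in\bX$. By Serre's theorems the objects $P\otimes\cO(ix)$, $i\in\Z$, form an ample sequence in the sense of Orlov. By \cite[Section 5]{CY}, for triangle autoequivalences preserving such a category $\A$, every isomorphism between their restrictions to $\A$ extends uniquely to $D^b(\A)$. So the action is isomorphic to the one derived from its restriction. For a derived action with $|G|$ invertible one has $D^b(\A)^G\simeq D^b(\A^G)$ \cite[Proposition 4.5]{Ch}. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Relation to smooth projective curves}
In \cite{DRZ} equivariantization is proposed as a way to study smooth curves through weighted projective lines. Theorem \ref{main} shows how far this approach can reach.

\begin{prop}
Let $p=0$ and $g\geq2$. Consider the curves $\bY$ of genus $g$, without weights, such that $\X\rel\bY$ for some weighted projective line $\X$. They include all hyperelliptic curves. The others lie in a subvariety of the moduli space $M_g$ of dimension at most $g$. Hence a general curve of genus $g$ occurs if and only if $g=2$.
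\end{prop}
\begin{proof}
Let $f$ be a squarefree polynomial of degree $2g+2$. The curve $y^2=f(s)$ is the Kummer cover defined by $\frac12\dv f$ of the line with weight $2$ at the roots of $f$.

Now let $\bY=\X_H/\Gamma$ be non-hyperelliptic. It maps onto the weighted projective line $\X/\Gamma$ with degree $n=|H|\geq3$. As $\bY$ has no weights, the ramification index at each point equals the weight of its image. We have $2g-2=-n\chi_{\X/\Gamma}$. A negative Euler characteristic is at most $-1/42$, so $n\leq84(g-1)$. Let $r$ be the number of branch points. If $n=3$, all weights equal $3$ and $r=g+2$. If $n\geq4$, then $r/2-2\leq(2g-2)/n\leq(g-1)/2$, so $r\leq g+3$. Covers of $\mathbb P^1$ of bounded degree with $r$ branch points form finitely many families, of dimension $r-3\leq g$ modulo $\mathrm{PGL}_2(k)$. Finally, the hyperelliptic locus has dimension $2g-1$, and both $g$ and $2g-1$ are smaller than $3g-3$ when $g\geq3$.
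\end{proof}

\end{document}
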